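\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Stability from partial data by finite speed of propagation]
{Stable determination of a time-dependent potential from partial data by finite speed of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kian proved that the potential in the equation $\partial_t^2u-\Delta u+q(t,x)u=0$, on a bounded $\mathcal C^2$ domain of $\R^n$, $n\geq2$, depends on partial boundary data with a double logarithmic modulus of continuity. We give a short proof based on finite speed of propagation and the binomial series. It needs no Carleman estimate, no complex geometric optics solution and no theorem on analytic continuation. It also gives a single logarithmic modulus, under weaker assumptions on the potentials.
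\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with $\mathcal C^2$ boundary and outward unit normal $\nu$. Given $0<T<\infty$, write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$ and $\Box=\partial_t^2-\Delta$. For a real potential $q\in L^\infty(Q)$, consider the problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{ll}
(\Box+q)u=0&\text{in }Q,\\
u(0,\cdot)=0,\quad\partial_tu(0,\cdot)=v_1&\text{in }\Omega,\\
u=g&\text{on }\Sigma.
\end{array}\right.
\end{equation}
One chooses $v_1$, prescribes $g$ on about half of $\Sigma$, and records $u(T,\cdot)$ together with $\partial_\nu u$ on about the other half. The inverse problem is to find $q$ from these experiments. Some data at $t=0$ and $t=T$ are unavoidable, since waves sent and received on $\Sigma$ do not probe all of $Q$. Kian showed that these data determine $q$ uniquely \cite{Ki2} and stably \cite{Ki1}. Our aim is to prove his stability theorem by simpler means.

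\subsection{Existing papers}
Rakesh and Symes \cite{RaSy} recovered time-independent potentials by geometric optics. Time-dependent potentials were determined by Stefanov \cite{St} from scattering data, by Ramm and Sj\"ostrand \cite{RaSj} from lateral data for all times, and by Isakov \cite{I} from data on the whole of $\partial Q$. With full data and large $T$, Ben A\"icha \cite{A} obtained logarithmic stability. In a smooth setting, Stefanov and Yang \cite{SY} recovered the light-ray transform of $q$ stably from local lateral data by microlocal methods.

For the data considered here, the closest works are \cite{Ki1,Ki2}, which build on \cite{BJY,BU,KSU}. The proof in \cite{Ki1} constructs one family of exponentially growing solutions from H\"ormander's fundamental solutions, and a second one by duality from a Carleman estimate. The unobserved boundary terms are also controlled by a Carleman estimate, and the argument ends with the analytic continuation theorem of \cite{AE,V}. Later work with data of this kind, such as \cite{Ki3,KO,Se,ZDJ}, still rests on Carleman estimates.

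\subsection{Main result}
For $\omega\in\mathbb S^{n-1}$ put $\partial\Omega_{\pm,\omega}=\{x\in\partial\Omega:\ \pm\nu(x)\cdot\omega\geq0\}$. Fix $\omega_0\in\mathbb S^{n-1}$ and closed neighborhoods $F'$ of $\partial\Omega_{+,\omega_0}$ and $G'$ of $\partial\Omega_{-,\omega_0}$ in $\partial\Omega$. Let $F=(0,T)\times F'$ and $G=(0,T)\times G'$.

We use the definitions of \cite{Ki1} and \cite[Section 2]{Ki2}. The traces on $\Sigma$, $\{t=0\}$ and $\{t=T\}$ extend continuously, with values in distributions, to $H_\Box(Q)=\{u\in L^2(Q):\ \Box u\in L^2(Q)\}$. The space $\mathcal H_F(\partial Q)$ consists of the pairs $(g,v_1)=(u_{|\Sigma},\partial_tu_{|t=0})$ with $u\in H_\Box(Q)$, $u_{|t=0}=0$ and $\supp g\subset F$. The norm of such a pair is $\norm{\mathcal P_0(g,v_1)}_{L^2(Q)}$, where $\mathcal P_0(g,v_1)$ solves \eqref{ibvp} with $q=0$. The boundary operator is
\[B_q(g,v_1)=(\partial_\nu u_{|G},u_{|t=T}),\]
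where $u$ solves \eqref{ibvp}. Given two potentials, $\gamma$ denotes the norm of
\[B_{q_1}-B_{q_2}:\ \mathcal H_F(\partial Q)\to L^2(G)\times H^1(\Omega).\]

\begin{Thm}\label{main}
Let $q_1,q_2\in L^\infty(Q)$ be real, with $\norm{q_1-q_2}_{H^1(Q)}\leq M$. If $\gamma=0$, then $q_1=q_2$. If $0<\gamma<1$, then
\begin{equation}\label{log}
\norm{q_1-q_2}_{L^2(Q)}\leq C\abs{\ln\gamma}^{-1},
\end{equation}
where $C$ depends only on $\Omega$, $T$, $F'$, $G'$ and $M$.
\end{Thm}

This contains \cite[Theorem 1]{Ki1}, which is the following statement with a particular $\gamma^*$ and the additional assumption that $q_1=q_2$ on $\Sigma$.

\begin{cor}
Let $p>n+1$, $\norm{q_1}_{W^{1,p}(Q)}+\norm{q_2}_{W^{1,p}(Q)}\leq M$ and $0<\gamma^*\leq e^{-1}$. Then
\[\norm{q_1-q_2}_{L^2(Q)}\leq\begin{cases}
C\gamma/\gamma^*,&\gamma\geq\gamma^*,\\
C(\ln\abs{\ln\gamma})^{-1/2},&0<\gamma<\gamma^*,\\
0,&\gamma=0,\end{cases}\]
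where $C$ depends only on $n$, $p$, $M$, $\Omega$, $T$, $F'$ and $G'$.
\end{cor}

Indeed, $W^{1,p}(Q)$ embeds in $L^\infty(Q)\cap H^1(Q)$. The first case follows from the a priori bound, and the others from Theorem \ref{main}, since $0<\ln\ell<\ell^2$ for $\ell>1$. To our knowledge, \eqref{log} is new for these data.

The idea of the proof is to send a plane pulse of width $\delta$ forward in time, and the same pulse backward in time. One solution vanishes before the pulse and the other after it, so their product lives in a slab of width $\delta$. Setting the Dirichlet data to zero outside $F$, respectively $G$, creates reflected waves. These are not small, but they leave the slab at once, and so they do not contribute as $\delta\to0$. Since the data remain bounded in this limit, we need no rate of convergence, and we get a Lipschitz bound for the Fourier transform of $q_2-q_1$ on a cone. The binomial series then reaches all other frequencies.

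Several ingredients have antecedents. The integral identity, the passage through a cone of frequencies and the final splitting into low and high frequencies are standard, and appear in \cite{A,Ki1}. Delayed plane waves are used in free space in \cite{St,KRS}, and \cite{KRS} integrates over the delay as we do. Localization by domains of influence is familiar from the boundary control method \cite{Be}. Our series is Newton's difference formula, and finite differences have long been used to predict band-limited signals \cite{MS}.

\subsection{Outline}
Section 2 deals with weak solutions and their speed of propagation. The pulses are constructed in Section 3, and Theorem \ref{main} is proved in Section 4.

\section{Functional spaces}

Let $\mathcal E_0$ be the space of $w\in\mathcal C([0,T];H^1_0(\Omega))\cap\mathcal C^1([0,T];L^2(\Omega))$ with $\Box w\in L^2(Q)$ and $w=\partial_tw=0$ at $t=0$. Define $\mathcal E_T$ in the same way with $t=T$. The only estimate for the wave equation that we quote is the following classical one. For $q=0$ see \cite[Theorem 2.1]{LLT} and \cite[Chapter I]{Li}; the term $qw$ is added by iteration and Gronwall's lemma.

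\begin{Thm}\label{wp}
Let $q\in L^\infty(Q)$ and $f\in L^2(Q)$. The equation $(\Box+q)w=f$ has exactly one solution in $\mathcal E_0$ and exactly one in $\mathcal E_T$. Each satisfies
\begin{equation}\label{energy}
\sup_{0\leq t\leq T}\left(\norm{w(t)}_{H^1(\Omega)}+\norm{\partial_tw(t)}_{L^2(\Omega)}\right)+\norm{\partial_\nu w}_{L^2(\Sigma)}\leq C\norm{f}_{L^2(Q)},
\end{equation}
where $C$ depends only on $\Omega$, $T$ and $\norm{q}_{L^\infty(Q)}$.
\end{Thm}

The elements of $\mathcal E_0$ or $\mathcal E_T$ with $\Box w\in\mathcal C_0^\infty(Q)$ lie in $H^2(Q)$, and by \eqref{energy} they approximate all the others. This justifies the integrations by parts below.

Let $f\in L^2(Q)$, $g\in L^2(\Sigma)$ and $v_1\in L^2(\Omega)$. As usual, the \emph{solution with data} $(f,g,v_1)$ is the function $u\in L^2(Q)$ such that
\begin{equation}\label{weak}
\int_Qu\,(\Box+q)w=\int_Qfw-\int_\Sigma g\,\partial_\nu w+\int_\Omega v_1w(0),\qquad w\in\mathcal E_T.
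\end{equation}
By Theorem \ref{wp} and the Riesz representation theorem, it exists, is unique, and satisfies
\begin{equation}\label{L2}
\norm{u}_{L^2(Q)}\leq C\left(\norm{f}_{L^2(Q)}+\norm{g}_{L^2(\Sigma)}+\norm{v_1}_{H^{-1}(\Omega)}\right).
\end{equation}
If $u\in\mathcal E_0$, or if $u\in H^2(Q)$ and $u(0)=0$, Green's formula shows that $u$ is the solution with data $((\Box+q)u,u_{|\Sigma},\partial_tu(0))$.

When $f=0$ and $g=0$ outside $F$, this agrees with the notion used in Subsection 1.3. Indeed, for $q=0$, approximating the data by smooth compactly supported ones exhibits $u$ as a limit in $H_\Box(Q)$ of $H^2(Q)$ solutions. Hence $(g,v_1)\in\mathcal H_F(\partial Q)$ and $u=\mathcal P_0(g,v_1)$. For general $q$, both notions give $u=\mathcal P_0(g,v_1)+w$, where $w\in\mathcal E_0$ and $(\Box+q)w=-q\mathcal P_0(g,v_1)$.

If $u_2$ solves \eqref{ibvp} with $q=q_2$, subtracting it from the solution with $q=q_1$ gives
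\begin{equation}\label{diff}
(B_{q_1}-B_{q_2})(g,v_1)=(\partial_\nu w_{|G},w(T)),\quad\text{where }w\in\mathcal E_0,\ \ (\Box+q_1)w=(q_2-q_1)u_2.
\end{equation}
In particular $\gamma<\infty$, by \eqref{energy}. We need finite speed of propagation in the following standard form.

\begin{prop}\label{speed}
Let $\rho$ be a Lipschitz function on $\overline\Omega$ with $|\nabla\rho|\leq1$ almost everywhere. If $f$ and $g$ vanish where $t+\rho(x)<0$, then so does the solution $u$ with data $(f,g,0)$.
\end{prop}

\begin{proof}
Let $m=\max(t+\rho,0)$, so that $|\nabla m|\leq\partial_tm$. Take a real $k\in L^2(Q)$ with $mk=0$, and let $w\in\mathcal E_T$ solve $(\Box+q)w=k$. Put $a=|\partial_tw|^2+|\nabla w|^2+w^2$ and $E(t)=\int_\Omega ma\,dx$. Then
\[E'(t)=\int_\Omega\left(a\,\partial_tm-2\partial_tw\,\nabla m\cdot\nabla w\right)dx+2\int_\Omega m(1-q)w\,\partial_tw\,dx\geq-CE(t),\]
because the first integrand is nonnegative. Since $E(T)=0$, we get $E=0$. Thus $w$, and with it $\partial_\nu w$, vanishes where $t+\rho>0$. The set $\{t+\rho=0\}$ has measure zero in $Q$ and in $\Sigma$, so \eqref{weak} reads $\int_Quk=0$. As $k$ is arbitrary on $\{t+\rho<0\}$, the claim follows.
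\end{proof}

\section{Plane pulses vanishing on parts of the boundary}

In this section $q\in L^\infty(Q)$, $\omega\in\mathbb S^{n-1}$ and $\xi\in\R^n$ are fixed. The pulses depend on a width $0<\delta<1$ and a delay $s\in\R$. We write $o(1)$ for a quantity that tends to $0$ as $\delta\to0$, uniformly in $s$.

\subsection{The free pulse}
Choose a real $\theta\in\mathcal C_0^\infty(0,1)$ with $\int\theta^2=1$ and $\theta(1-\sigma)=\theta(\sigma)$, and let $\theta_\delta(\sigma)=\delta^{-1/2}\theta(\sigma/\delta)$. Define
\[\phi=t+x\cdot\omega-s,\qquad U(t,x)=\theta_\delta(\phi)e^{-i\xi\cdot(x+t\omega)},\qquad V(t,x)=U(t,x)-U(-t,x).\]
Since $U$ is a function of $x+t\omega$, we have $\partial_tU=\omega\cdot\nabla U$, and $-\Box U$ is the Laplacian of $U$ in the directions orthogonal to $\omega$. Hence, with $\kappa=|\xi|^2-(\xi\cdot\omega)^2$,
\[\Box V=\kappa V,\qquad V(0)=0,\qquad\partial_tV(0)=2\omega\cdot\nabla U(0).\]
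The integral of $|U|^2$ along any line parallel to the $t$-axis or to $(0,\omega)$ equals $1$. Therefore
\begin{equation}\label{bounds}
\sup_{t\in\R}\norm{U(t)}_{L^2(\Omega)}+\norm{V}_{L^2(Q)}+\norm{V}_{L^2(\Sigma)}+\norm{\partial_tV(0)}_{H^{-1}(\Omega)}\leq C,
\end{equation}
where $C$ depends only on $\Omega$ and $T$.

Fix $d\in\mathcal C^1(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. We introduce a slab and two boundary layers:
\[S=\{(t,x)\in Q:\ 0<\phi<\delta\},\qquad Z_{\pm\omega}=\{(t,x)\in Q:\ d(x)<\sqrt\delta,\ \pm\omega\cdot\nabla d(x)>0\}.\]
The two layers are disjoint. Integrating first in $t$, we find
\begin{equation}\label{layer}
\norm{U}_{L^2(Z_{\pm\omega})}^2\leq|\{x\in\Omega:\ d(x)<\sqrt\delta\}|=o(1).
\end{equation}

\subsection{Construction of the solutions}
We keep the initial velocity of $V$ and discard its Dirichlet data outside $F$. Interiors are taken in $\partial\Omega$.

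\begin{prop}\label{pulse}
Assume that $\partial\Omega_{+,\omega}\subset\Int F'$. Let $u$ solve \eqref{ibvp} with $g=\mathbf 1_FV$ and $v_1=\partial_tV(0)$. Then $\norm{u}_{L^2(Q)}$ is bounded independently of $\delta$ and $s$, and
\[u=0\ \text{ where }\phi<0,\qquad\norm{u-U}_{L^2(S\setminus Z_\omega)}=o(1).\]
\end{prop}

\begin{proof}
Boundedness follows from \eqref{L2} and \eqref{bounds}. By linearity $u=V+w+r$, where $w\in\mathcal E_0$ solves $(\Box+q)w=-(\kappa+q)V$, and the reflected wave $r$ is the solution with data $(0,-\mathbf 1_{\Sigma\setminus F}V,0)$.

If $U(-t,x)\neq0$, then $\phi(t,x)>2t$. So, for $t\geq0$, $V$ vanishes where $\phi<0$. By Proposition \ref{speed} with $\rho=x\cdot\omega-s$, the same is true of $w$ and $r$, and hence of $u$. It remains to examine the three terms of $u-U=(V-U)+w+r$ on $S$.

\emph{The term $V-U$.} On $S$ the inequality $\phi>2t$ forces $t<\delta/2$. Thus $\norm{V-U}_{L^2(S)}\leq C\sqrt\delta$ by \eqref{bounds}.

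\emph{The term $w$.} For almost every $x$, the set $\{t:\ (t,x)\in S\}$ is empty or is an interval of length at most $\delta$ at whose left end $w(\cdot,x)$ vanishes. Hence $\norm{w}_{L^2(S)}\leq\delta\norm{\partial_tw}_{L^2(Q)}=o(1)$, by \eqref{energy} and \eqref{bounds}.

\emph{The term $r$.} We show that $r=0$ on $S\setminus Z_\omega$ for small $\delta$. On the compact set $\Gamma=\partial\Omega\setminus\Int F'$ we have $\omega\cdot\nabla d=-\omega\cdot\nu>0$. Choose $\chi\in\mathcal C^1(\overline\Omega;[0,1])$ with $\chi=1$ on $\Gamma$ and $\omega\cdot\nabla d>0$ on $\supp\chi$. Then choose $c>0$ so small that $|\omega-c\nabla d|<1$ on $\supp\chi$. Neither choice depends on $\delta$ or $s$. Put
\[\rho=x\cdot\omega-s-\delta+\max(\delta\chi-cd,0).\]
Almost everywhere, either $\nabla\rho=\omega$, or $x\in\supp\chi$ and $\nabla\rho=\omega-c\nabla d+\delta\nabla\chi$. So $|\nabla\rho|\leq1$ for small $\delta$. For $x\in\Gamma$ we have $t+\rho=\phi$, so the Dirichlet data of $r$ vanish where $t+\rho<0$. By Proposition \ref{speed}, $r$ vanishes there too.

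Finally, at a point of $S\setminus Z_\omega$, either $\chi=0$ or $d\geq\sqrt\delta$. If $\delta\leq c^2$, both cases give $\delta\chi\leq cd$, and so $t+\rho=\phi-\delta<0$.
\end{proof}

\section{Stability estimate}

From here on $q=q_2-q_1$, extended by zero outside $Q$, and
\[\hat q(\tau,\xi)=\int_Qq(t,x)e^{-i(t\tau+x\cdot\xi)}\,dx\,dt.\]
Call $\omega\in\mathbb S^{n-1}$ \emph{admissible} if $\partial\Omega_{+,\omega}\subset\Int F'$ and $\partial\Omega_{-,\omega}\subset\Int G'$. By compactness of $\partial\Omega$, every $\omega$ close to $\omega_0$ is admissible.

\subsection{A Lipschitz estimate on a cone}

\begin{lem}\label{cone}
There is $C$, depending only on $\Omega$ and $T$, such that $|\hat q(\omega\cdot\xi,\xi)|\leq C\gamma$ for all admissible $\omega$ and all $\xi\in\R^n$.
\end{lem}

\begin{proof}
Fix $\omega$ and $\xi$, and put $U_1=\theta_\delta(\phi)e^{-i\xi\cdot(x+t\omega)}$ and $U_2=\theta_\delta(\phi)$. Proposition \ref{pulse}, with potential $q_2$ and frequency $0$, gives a solution $u_2$ with input $(g,v_1)$. Apply it again with potential $q_1(T-t,x)$ and frequency $\xi$, replacing $\omega$, $F'$, $s$ by $-\omega$, $G'$, $T-s-\delta$. This gives a solution $u^*$ with input $(g^*,v_1^*)$, where $g^*=0$ outside $G$. Set
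\[u_1(t,x)=e^{-iT\omega\cdot\xi}u^*(T-t,x).\]
The substitution $t\mapsto T-t$ turns the phase of $u^*$ into $\delta-\phi$, and $\theta_\delta(\delta-\phi)=\theta_\delta(\phi)$. Thus $u_1$ and $u_2$ are bounded in $L^2(Q)$, and
\begin{equation}\label{two}
\begin{aligned}
u_1&=0\ \text{ where }\phi>\delta,&\qquad\norm{u_1-U_1}_{L^2(S\setminus Z_{-\omega})}&=o(1),\\
u_2&=0\ \text{ where }\phi<0,&\norm{u_2-U_2}_{L^2(S\setminus Z_\omega)}&=o(1).
\end{aligned}
\end{equation}

Let $w$ be as in \eqref{diff}. Using $w(T-t,x)$ as test function in the identity \eqref{weak} for $u^*$, we obtain
\begin{equation}\label{pair}
\abs{\int_Qq\,u_1u_2}\leq\norm{g^*}_{L^2(G)}\norm{\partial_\nu w}_{L^2(G)}+\norm{v_1^*}_{H^{-1}(\Omega)}\norm{w(T)}_{H^1(\Omega)}\leq C\gamma.
\end{equation}
Here $g^*$ and $v_1^*$ are bounded by \eqref{bounds}, and $\norm{(g,v_1)}_{\mathcal H_F(\partial Q)}$ is bounded by \eqref{bounds} and \eqref{L2} with zero potential. So $C$ depends only on $\Omega$ and $T$.

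We claim that $\norm{u_1u_2-U_1U_2}_{L^1(Q)}=o(1)$. Both products vanish almost everywhere outside $S$. On $S\setminus(Z_\omega\cup Z_{-\omega})$ the claim follows from \eqref{two} and the Cauchy--Schwarz inequality. The set $S\cap Z_\omega$ does not meet $Z_{-\omega}$, so on it $U_1$ and $u_1$ are $o(1)$ in $L^2$ by \eqref{layer} and \eqref{two}, while $U_2$ and $u_2$ are bounded in $L^2$. On $S\cap Z_{-\omega}$ the same holds with the indices exchanged. This proves the claim, and \eqref{pair} becomes
\[\abs{\int_Qq(t,x)\,\theta_\delta(t+x\cdot\omega-s)^2e^{-i\xi\cdot(x+t\omega)}\,dx\,dt}\leq C\gamma+o(1).\]
Let $L=T+1+\sup_\Omega|x|$, so that $\int_{-L}^L\theta_\delta(t+x\cdot\omega-s)^2ds=1$ on $Q$. Integration in $s$ gives $|\hat q(\omega\cdot\xi,\xi)|\leq2LC\gamma+o(1)$, and we let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
In this subsection the positive constants $A$ and $C$ depend only on $\Omega$, $T$, $F'$, $G'$ and $M$. We first pass from the cone to arbitrary frequencies.

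\begin{lem}\label{all}
For all $\zeta=(\tau,\xi)\in\R^{1+n}$ we have $|\hat q(\zeta)|\leq Ce^{A|\zeta|}\gamma^{1/2}$.
\end{lem}

\begin{proof}
Since $n\geq2$, we can fix $\eta\neq0$ orthogonal to $\omega_0$ with $|x\cdot\eta|\leq1/8$ on $\Omega$. Fix also $0<\alpha<\pi/2$ such that $\omega_\beta=\omega_0\cos\beta+|\eta|^{-1}\eta\sin\beta$ is admissible for $|\beta|\leq\alpha$. Let $K$ be the least integer greater than $(|\tau|+|\xi|)/(|\eta|\sin\alpha)$. For $k\geq K$ we have
\[\omega_{-\alpha}\cdot(\xi+k\eta)<\tau<\omega_\alpha\cdot(\xi+k\eta).\]
So $\tau=\omega_\beta\cdot(\xi+k\eta)$ for some $|\beta|<\alpha$, and Lemma \ref{cone} gives
\begin{equation}\label{samples}
|\hat q(\tau,\xi+k\eta)|\leq C\gamma,\qquad k\geq K.
\end{equation}

The function $z=e^{-ix\cdot\eta}$ satisfies $|1-z|\leq1/8$ on $\Omega$. Hence the binomial series $z^{-K}=\sum_{j\geq0}\binom{K+j-1}{j}(1-z)^j$ converges uniformly there, and
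\[\hat q(\zeta)=\sum_{j\geq0}\binom{K+j-1}{j}I_j,\qquad I_j=\int_Qq\,e^{-i(t\tau+x\cdot\xi)}z^K(1-z)^j\,dx\,dt.\]
Clearly $|I_j|\leq8^{-j}\norm{q}_{L^1(Q)}$. Expanding $(1-z)^j$ and using \eqref{samples}, we also get $|I_j|\leq2^jC\gamma$. The geometric mean of these bounds is $|I_j|\leq C2^{-j}\gamma^{1/2}$. The same binomial series at $z=1/2$ now yields $|\hat q(\zeta)|\leq C2^K\gamma^{1/2}$, and $K\leq1+C|\zeta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma=0$, then $q=0$ by Lemma \ref{all}. Let $0<\gamma<1$. As $Q$ is a Lipschitz domain, $q_{|Q}$ has an extension $\psi$ with $\norm{\psi}_{H^1(\R^{1+n})}\leq C$. For $R>0$, use Plancherel's formula, split the integral at $|\zeta|=R$, and apply the Cauchy--Schwarz inequality to each part:
\[\norm{q}_{L^2(Q)}^2=(2\pi)^{-n-1}\int_{\R^{1+n}}\hat q\,\overline{\hat\psi}\,d\zeta
\leq CR^{\frac{n+1}2}e^{AR}\gamma^{1/2}+\frac CR\norm{q}_{L^2(Q)}.\]
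The first term comes from Lemma \ref{all}, and the second from $\|\hat\psi\|_{L^2(|\zeta|>R)}\leq C/R$. It follows that
\[\norm{q}_{L^2(Q)}^2\leq C\left(e^{(A+1)R}\gamma^{1/2}+R^{-2}\right).\]
The choice $R=\abs{\ln\gamma}/(4A+4)$ gives $\norm{q}_{L^2(Q)}^2\leq C(\gamma^{1/4}+\abs{\ln\gamma}^{-2})\leq C\abs{\ln\gamma}^{-2}$, which is \eqref{log}.
\end{proof}

\end{document}
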